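\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\cd}{cd}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\Modl}{\text{-}\mathsf{Mod}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cotorsion pairs in the relative context]
{A short proof of Positselski's theorem on cotorsion pairs in the
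relative context}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Positselski lifted a hereditary complete cotorsion pair $(\F,\C)$ along
a ring homomorphism $R\to A$, and described the new right class by
cofiltrations of length $k+1$, $\omega$, or $\omega+k$ with coinduced
layers. We give a short self-contained proof of this theorem and of its
dual. It rests on one observation: each step of his construction factors,
over $R$, through a module from~$\F$, and so acts by zero on the relevant
Ext groups. The theorem then comes out of two long exact sequences.
The assumption that $\Hom_R(A,{-})$ preserves $\F$ is not needed at all
for the length~$\omega$. For the other two lengths it is needed only
on $\F\cap\C$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A complete cotorsion pair, a notion due to Salce~\cite{Sal}, allows one
to approximate every module by modules from two $\Ext^1$-orthogonal
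classes $\F$ and~$\C$. Suppose that such a pair is given over a ring $R$,
and let $R\to A$ be a ring homomorphism. The class $\F$ has an obvious
counterpart over $A$, namely the class $\F_A$ of those $A$-modules that
lie in $\F$ when viewed over~$R$. One may think of the $A$-modules that
are projective, or flat, over a subring. Which $A$-modules are right
orthogonal to $\F_A$? Are there enough of them to approximate
every $A$-module?

Some are easy to find: the coinduced modules $\Hom_R(A,C)$ with $C\in\C$,
the modules cofiltered by these, and their direct summands. The main
theorem of Positselski's paper~\cite{P} gives conditions under which
there are no others. Assume that $(\F,\C)$ is hereditary and complete,
that $A\in\F$, and that $\Hom_R(A,\F)\subset\F$. The theorem says that
$\F_A$ is the left class of a hereditary complete cotorsion pair, whose
right class consists of the direct summands of modules with a
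cofiltration as above of length
\begin{itemize}
\item $k+1$, if all $R$-modules have $\F$-resolution dimension at most~$k$;
\item $\omega$, if $\F$ is closed under countable products;
\item $\omega+k$, if countable products of modules from $\F$ have
$\F$-resolution dimension at most~$k$.
\end{itemize}

The Eklof--Trlifaj theorem~\cite{ET}, the usual source of complete
cotorsion pairs, does not give this. It describes the left class, and its
dual can consistently fail~\cite{ES}. The proof in~\cite{P} uses instead
an explicit construction taken from~\cite{Psemi}, and we know of no other
proof. Later work on transferring cotorsion pairs deals with different
settings, such as affine open coverings~\cite{Ploc}, adjoint triples
between exact categories~\cite{ECO}, and nilpotent extensions~\cite{LG}.

We keep Positselski's construction and replace the argument that it works.
Starting from an $A$-module $M$ and a special precover $F\to M$ over $R$,
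the construction produces a surjection of $A$-modules
$q\colon Q(M)\to M$ with a coinduced kernel. One has to show that
iterating $Q$ leads into~$\F_A$. In~\cite{P} this is done by embedding
$Q(M)$ into $\Hom_R(A,F)$, which is why that module must lie in~$\F$.
The finite case then goes through a $3\times3$ diagram involving
$\Hom_R(A,M)/M$ and two quoted results on resolving classes. The infinite
case goes through a second inverse system, mutually cofinal with the
first, and a comparison of their limits and derived limits.

All of this can be bypassed, because \emph{$q$ factors $R$-linearly
through $F$ itself}. Hence $q$ acts by zero on $\Ext^i_R({-},X)$ for
$i\ge1$ and $X\in\C$. In the finite case it follows that the Ext groups
of $Q(M)$ embed into those of the kernel of~$q$. In the infinite case it
follows that the map $1-\text{shift}$ defining the inverse limit acts as
the identity on Ext in the relevant degrees.

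The shorter argument also proves more. For the length~$\omega$, no
assumption on $\Hom_R(A,\F)$ remains. For the other two lengths it is
enough that $\Hom_R(A,\F\cap\C)\subset\F$. This covers at once the three
refinements of the theorem for which \cite{P} goes through the proof
again.

The other ingredients are classical, and we reprove them in the form
needed. They are Salce's pullback argument~\cite{Sal} and the countable
case of the Eklof lemma and its dual~\cite{ET}. The idea of following maps
that vanish on Ext, rather than modules with vanishing Ext, comes from the
theory of ghost and phantom maps; see Christensen~\cite{Chr},
Fu--Herzog~\cite{FH}, and, for transfinite compositions,
Estrada--Fu--Herzog--Odaba\c{s}\i~\cite{EFHO}. The use of
$1-\text{shift}$ is familiar from homotopy limits~\cite{BN}.

Section~\ref{prelim} fixes the terminology. The theorem is proved in
Section~\ref{coinduced} and its dual in Section~\ref{induced}.
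Section~\ref{illustration} contains examples, one of which shows that
the remaining assumption cannot be dropped in the finite case.
No result of~\cite{P} is used in the proofs. References to it follow
the numbering of the arXiv version.

\section{Preliminaries}\label{prelim}

Rings are associative with unit, and modules are left modules. For a class
of modules $\T$, we write $\T^\oplus$ for the class of their direct
summands.

\subsection{Cotorsion pairs and dimensions}
Two classes $\F,\C\subset R\Modl$ form a \emph{cotorsion pair} if each is
the full $\Ext^1_R$-orthogonal of the other, with $\F$ on the left. Both
classes are then closed under extensions and direct summands. The pair is
\emph{complete} if every module $M$ fits into exact sequences
\[
 0\rarrow C\rarrow F\rarrow M\rarrow0,\qquad
 0\rarrow M\rarrow C'\rarrow F'\rarrow0
\]
with $F,F'\in\F$ and $C,C'\in\C$. These are the \emph{special precover}
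and \emph{special preenvelope} sequences. The pair is \emph{hereditary}
if $\Ext^i_R(\F,\C)=0$ for all $i\ge1$. By dimension shifting, this is
equivalent to $\F$ being closed under kernels of surjections, and also to
$\C$ being closed under cokernels of injections \cite[Lemma~5.24]{GT}.

Let $(\F,\C)$ be hereditary and complete. Define $\rd M$ to be the least
integer $l\ge0$ such that $\Ext_R^i(M,\C)=0$ for all $i>l$, or $\infty$
if there is none. Thus $\rd M=0$ means $M\in\F$. If
$0\to L\to F\to M\to0$ is exact and $F\in\F$, then
$\Ext^i_R(L,X)\simeq\Ext^{i+1}_R(M,X)$ for $i\ge1$ and $X\in\C$. Therefore
\begin{equation}\label{rd-shift}
 \rd M\le l\quad\Longleftrightarrow\quad\rd L\le l-1\qquad(l\ge1).
\end{equation}
By induction, $\rd M$ is the \emph{$\F$-resolution dimension} of $M$,
that is, the least length of a resolution of $M$ by modules from~$\F$.
Note that if all modules have finite dimension, then the dimensions are
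bounded, since $\rd\bigoplus_nM_n=\sup_n\rd M_n$.

Dually, the \emph{$\C$-coresolution dimension} $\cd N$ is the least
$l\ge0$ such that $\Ext_R^i(\F,N)=0$ for all $i>l$. If
$0\to N\to C\to L\to0$ is exact and $C\in\C$, then
\begin{equation}\label{cd-shift}
 \cd N\le l\quad\Longleftrightarrow\quad\cd L\le l-1\qquad(l\ge1).
\end{equation}

\subsection{Towers and chains}
Let $\alpha$ be an ordinal. An \emph{$\alpha$-tower} is an inverse system
of modules $(M_i)_{i\le\alpha}$ in which the maps $M_{i+1}\to M_i$ are
surjective and $M_i=\varprojlim_{j<i}M_j$ for limit ordinals~$i$. Its
\emph{layers} are the kernels of the maps $M_{i+1}\to M_i$. The class
$\Cof_\alpha(\T)$ of modules \emph{$\alpha$-cofiltered} by $\T$ consists
of the terms $M_\alpha$ of the towers with $M_0=0$ and layers isomorphic
to modules from~$\T$.

Dually, an \emph{$\alpha$-chain} is an increasing family of modules
$(N_i)_{i\le\alpha}$ with $N_i=\bigcup_{j<i}N_j$ for limit ordinals~$i$.
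Its layers are the quotients $N_{i+1}/N_i$. The chains with $N_0=0$ and
layers in $\T$ define the class $\Fil_\alpha(\T)$.

An $\omega$-tower with maps $q_n\colon M_{n+1}\to M_n$ gives an exact
sequence
\begin{equation}\label{tower}
 0\rarrow M_\omega\rarrow\prod\nolimits_{n<\omega}M_n
 \xrightarrow{\ 1-s\ }\prod\nolimits_{n<\omega}M_n\rarrow0,
\end{equation}
where $s(x)_n=q_n(x_{n+1})$. The map $1-s$ is onto because the equations
$x_n-q_n(x_{n+1})=y_n$ can be solved one after another. An $\omega$-chain
gives an exact sequence
\begin{equation}\label{chain}
 0\rarrow\bigoplus\nolimits_{n<\omega}N_n\xrightarrow{\ 1-s\ }
 \bigoplus\nolimits_{n<\omega}N_n\rarrow N_\omega\rarrow0,
\end{equation}
where $s$ includes each $N_n$ into~$N_{n+1}$.

\begin{lem}\label{eklof}
Let $X$ be a module over a ring $A$, let $\T\subset A\Modl$, and let
$\alpha<\omega+\omega$.

\textup{(a)} If $\Ext^1_A(X,\T)=0$, then $\Ext^1_A(X,\Cof_\alpha(\T))=0$.

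\textup{(b)} If $\Ext^1_A(\T,X)=0$, then $\Ext^1_A(\Fil_\alpha(\T),X)=0$.
\end{lem}

\begin{proof}
(a) We go up the tower. Successor steps are extensions, so only the
step $\omega$ needs attention. Since $\Ext^1_A(X,\prod_nM_n)=0$, the
sequence~\eqref{tower} identifies $\Ext^1_A(X,M_\omega)$ with the cokernel
of $1-s$ on $\prod_n\Hom_A(X,M_n)$. The transition maps between the groups
$\Hom_A(X,M_n)$ are surjective, so this cokernel is zero. For~(b), argue
in the same way with~\eqref{chain} and the groups $\Hom_A(N_n,X)$.
\end{proof}

\section{Towers with Coinduced Layers}\label{coinduced}

Throughout this section $R\to A$ is a ring homomorphism and $(\F,\C)$ is
a hereditary complete cotorsion pair in $R\Modl$ with $A\in\F$. We denote
by $\F_A$ the class of $A$-modules whose underlying $R$-module is in~$\F$.
The dimension $\rd$ is always taken over~$R$.

Write $HC=\Hom_R(A,C)$, with the $A$-action $(bf)(a)=f(ab)$. As $A\in\F$,
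the functor $H$ preserves every short exact sequence whose left-hand term
is in~$\C$.

\subsection{One step}

\begin{lem}\label{orth}
One has $\Ext^1_A(X,HC)=0$ for all $X\in\F_A$ and $C\in\C$.
\end{lem}

\begin{proof}
Let $0\to HC\to E\to X\to0$ be exact in $A\Modl$. Since
$\Ext^1_R(X,C)=0$, the $R$-linear map $HC\to C$, $f\mapsto f(1)$, extends
to an $R$-linear map $e\colon E\to C$. Then $y\mapsto(a\mapsto e(ay))$ is
an $A$-linear retraction $E\to HC$.
\end{proof}

The module $Q(M)$ in the next lemma is the one constructed in
\cite[Proposition~2.6]{P}. The last assertion is the point of this paper.

\begin{lem}\label{step}
Let $M$ be an $A$-module, and let $0\to C\to F\xrightarrow{p}M\to0$ be
a special precover sequence over~$R$. Then there is an exact sequence of
$A$-modules
\[
 0\rarrow HC\rarrow Q(M)\xrightarrow{\ q\ }M\rarrow0
\]
in which $q$, as a map of $R$-modules, factors through~$F$.
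\end{lem}

\begin{proof}
The sequence $0\to HC\to HF\to HM\to0$ is exact. Identify $M$ with the
submodule of $A$-linear maps in $HM$, by $m\mapsto(a\mapsto am)$, and let
$Q(M)\subset HF$ be its preimage. Then $q(f)=p(f(1))$, and
$f\mapsto f(1)$ is an $R$-linear map $Q(M)\to F$.
\end{proof}

We choose such a sequence for each $A$-module to which $Q$ is applied.
No functoriality is needed.

\subsection{Finitely many steps}
Consider the following condition:
\begin{itemize}
\item[(K)] the $R$-module $\Hom_R(A,V)$ belongs to $\F$ for every
$V\in\F\cap\C$.
\end{itemize}

\begin{lem}\label{finite}
Assume \textup{(K)}. If $M$ is an $A$-module and $\rd M\le l$, where
$l\ge1$, then $\rd Q(M)\le l-1$.
\end{lem}

\begin{proof}
First, $C\in\C$ and $\rd C\le m$ imply $\rd HC\le m$ (compare
\cite[Lemma~2.5]{P}). For $m=0$ this is~(K). For $m\ge1$, take a special
precover sequence $0\to C'\to V\to C\to0$. Then $V\in\F\cap\C$, and
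$0\to HC'\to HV\to HC\to0$ is exact with $HV\in\F$. The claim follows by
induction from~\eqref{rd-shift}, applied to these two sequences.

Now let $C$ and $F$ be as in Lemma~\ref{step}. Then $\rd C\le l-1$
by~\eqref{rd-shift}, and so $\rd HC\le l-1$. For $X\in\C$ and $i\ge l$,
consider the exact sequence
\[
 \Ext^i_R(M,X)\xrightarrow{\ q^*\ }\Ext^i_R(Q(M),X)\rarrow\Ext^i_R(HC,X)=0.
\]
The map $q^*$ factors through $\Ext^i_R(F,X)=0$. Hence the middle group
vanishes.
\end{proof}

\subsection{Passage to the limit}

\begin{lem}\label{limit}
Let $(M_i)_{i\le\omega}$ be a tower of $R$-modules in which each map
$M_{n+1}\to M_n$ factors through an $R$-module~$F_n$. Then
$\rd M_\omega\le\rd\prod_nF_n$.
\end{lem}

\begin{proof}
Put $P=\prod_nM_n$. Let $X\in\C$ and $i>\rd\prod_nF_n$.
From~\eqref{tower} we get an exact sequence
\begin{multline*}
 \Ext^i_R(P,X)\xrightarrow{\ 1-s^*\ }\Ext^i_R(P,X)\rarrow
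 \Ext^i_R(M_\omega,X)\\
 \rarrow\Ext^{i+1}_R(P,X)\xrightarrow{\ 1-s^*\ }\Ext^{i+1}_R(P,X).
\end{multline*}
The shift $s$ factors through $\prod_nF_n$, so $s^*=0$ in both places.
The outer arrows are thus identity maps, and $\Ext^i_R(M_\omega,X)=0$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $R\to A$ be a ring homomorphism, let $(\F,\C)$ be a hereditary
complete cotorsion pair in $R\Modl$ with $A\in\F$, and let $k\ge0$ be
an integer. Suppose that one of the following holds:
\begin{itemize}
\item[\textup{(a)}] every $R$-module has $\F$-resolution dimension at
most~$k$, condition \textup{(K)} holds, and $\beta=k+1$;
\item[\textup{(b)}] the class $\F$ is closed under countable products,
and $\beta=\omega$;
\item[\textup{(c)}] every countable product of modules from $\F$ has
$\F$-resolution dimension at most~$k$, condition \textup{(K)} holds, and
$\beta=\omega+k$.
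\end{itemize}
Then $\F_A$ and $\C_A=\Cof_\beta(\Hom_R(A,\C))^\oplus$ form a hereditary
complete cotorsion pair in $A\Modl$.
\end{thm}

\begin{proof}
Put $\alpha=k$, $\omega$, or $\omega+k$ respectively, so that
$\beta=1+\alpha$. For an $A$-module $M$, form the $\alpha$-tower
\[
 M_0=M,\qquad M_{i+1}=Q(M_i),\qquad
 M_\omega=\varprojlim\nolimits_{n<\omega}M_n.
\]
Its layers lie in $H\C$, and $M_\alpha\to M$ is surjective. Moreover,
$M_\alpha\in\F_A$. In case~(a), apply Lemma~\ref{finite} $k$~times.
In case~(b), apply Lemmas~\ref{step} and~\ref{limit}. In case~(c), these
two lemmas give $\rd M_\omega\le k$, and we then apply Lemma~\ref{finite}
$k$~times.

For any morphism $J\to M$ with $J\in H\C$, the fibered products
$J\times_MM_i$ form an $\alpha$-tower that starts at $J$ and has the same
layers as $(M_i)$. Putting a zero in front of it, we see that
$J\times_MM_\alpha$ belongs to $\D=\Cof_\beta(H\C)$. For $J=0$ this gives
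an exact sequence
\begin{equation}\label{precover}
 0\rarrow D\rarrow M_\alpha\rarrow M\rarrow0,\qquad D\in\D.
\end{equation}
Given an $A$-module $N$, embed it into an injective $R$-module~$I$.
Then $N\subset HN\subset HI$ as $A$-modules. Taking $J=HI$ and $M=J/N$,
we get an exact sequence
\begin{equation}\label{preenvelope}
 0\rarrow N\rarrow J\times_MM_\alpha\rarrow M_\alpha\rarrow0,\qquad
 J\times_MM_\alpha\in\D.
\end{equation}

By Lemmas~\ref{orth} and~\ref{eklof}(a), we have
$\Ext^1_A(\F_A,\D^\oplus)=0$. If $\Ext^1_A(M,\D)=0$, then
\eqref{precover} splits, so $M\in\F_A$. If $\Ext^1_A(\F_A,N)=0$, then
\eqref{preenvelope} splits, so $N\in\D^\oplus$. Thus $(\F_A,\D^\oplus)$
is a cotorsion pair, and the same two sequences show that it is complete.
It is hereditary because $\F_A$, like $\F$, is closed under kernels of
surjections.
\end{proof}

\begin{cor}\label{any-length}
Under the assumptions of Theorem~\ref{main}, a module cofiltered by
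$\Hom_R(A,\C)$ with any ordinal length is a direct summand of one so
cofiltered with length~$\beta$.
\end{cor}

\begin{proof}
Lemma~\ref{eklof}(a) is valid for all ordinals \cite[Proposition~18]{ET}.
Together with Lemma~\ref{orth}, it shows that such a module lies
in~$\C_A$.
\end{proof}

\begin{rem}
Theorems~2.7, 2.23, and~2.29 of~\cite{P} are the cases (a), (b), and~(c)
under the assumption $H\F\subset\F$, which implies~(K). Theorems~2.11,
2.27, and~2.31 there assume, among other things, that
$H(\F\cap\mathcal E)\subset\F$ for a certain class $\mathcal E\supset\C$.
This also implies~(K). So Theorem~\ref{main} contains all six statements.
\end{rem}

\section{Chains with Induced Layers}\label{induced}

The argument dualizes line by line, and we write it out. Let $(\F,\C)$ be
a hereditary complete cotorsion pair in $R\Modl$, and assume now that
the left $R$-module $A^+=\Hom_{\mathbb Z}(A,\mathbb Q/\mathbb Z)$ belongs
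to~$\C$. Let $\C^A$ be the class of $A$-modules whose underlying
$R$-module is in~$\C$, and write $TF=A\ot_RF$. For $F\in\F$ we have
$\Tor_1^R(A,F)^+\simeq\Ext^1_R(F,A^+)=0$. Hence $T$ preserves every short
exact sequence whose right-hand term is in~$\F$.

\subsection{The dual steps}
Let $N$ be an $A$-module, with a special preenvelope sequence
$0\to N\xrightarrow{j}C\to F\to0$ over~$R$. As in
\cite[Proposition~3.5]{P}, push out $0\to TN\to TC\to TF\to0$ along the
action map $TN\to N$. This gives an exact sequence of $A$-modules
\[
 0\rarrow N\xrightarrow{\ w\ }W(N)\rarrow TF\rarrow0.
\]
The element $w(n)$ is the image of $1\ot j(n)\in TC$. So $w$ factors
$R$-linearly through~$C$. The dual of~(K) is the condition
\begin{itemize}
\item[(K$'$)] the $R$-module $A\ot_RV$ belongs to $\C$ for every
$V\in\F\cap\C$.
\end{itemize}

\begin{lem}\label{dual-steps}
\textup{(a)} One has $\Ext^1_A(TF,Y)=0$ for all $F\in\F$ and $Y\in\C^A$.

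\textup{(b)} Assume \textup{(K$'$)}. If $N$ is an $A$-module and
$\cd N\le l$, where $l\ge1$, then $\cd W(N)\le l-1$.

\textup{(c)} Let $(N_i)_{i\le\omega}$ be a chain of $R$-modules in which
each inclusion $N_n\to N_{n+1}$ factors through an $R$-module~$C_n$. Then
$\cd N_\omega\le\cd\bigoplus_nC_n$.
\end{lem}

\begin{proof}
(a) Let $0\to Y\to E\to TF\to0$ be exact in $A\Modl$. The map $F\to TF$,
$x\mapsto1\ot x$, lifts to an $R$-linear map $F\to E$. The $A$-linear
extension $TF\to E$ of the lift is a section.

(b) First, $F\in\F$ and $\cd F\le m$ imply $\cd TF\le m$. For $m=0$ this
is~(K$'$). For $m\ge1$, take a special preenvelope sequence
$0\to F\to V\to F'\to0$, in which $V\in\F\cap\C$. Apply $T$, and use
\eqref{cd-shift} and induction. Now the module $F$ in the construction of
$W(N)$ has $\cd F\le l-1$. So for $X\in\F$ and $i\ge l$ we have an exact
sequence
\[
 \Ext^i_R(X,N)\xrightarrow{\ w_*\ }\Ext^i_R(X,W(N))\rarrow
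 \Ext^i_R(X,TF)=0,
\]
and $w_*$ factors through $\Ext^i_R(X,C)=0$.

(c) The map $s$ in~\eqref{chain} factors through $\bigoplus_nC_n$. For
$X\in\F$ and $i>\cd\bigoplus_nC_n$, the map $1-s$ therefore induces the
identity on $\Ext^i_R(X,\bigoplus_nN_n)$ and on
$\Ext^{i+1}_R(X,\bigoplus_nN_n)$. The long exact sequence gives
$\Ext^i_R(X,N_\omega)=0$.
\end{proof}

\subsection{The dual theorem}

\begin{thm}\label{dual}
Let $R\to A$ be a ring homomorphism, let $(\F,\C)$ be a hereditary
complete cotorsion pair in $R\Modl$ with $A^+\in\C$, and let $k\ge0$ be
an integer. Suppose that one of the following holds:
\begin{itemize}
\item[\textup{(a)}] every $R$-module has $\C$-coresolution dimension at
most~$k$, condition \textup{(K$'$)} holds, and $\beta=k+1$;
\item[\textup{(b)}] the class $\C$ is closed under countable direct sums,
and $\beta=\omega$;
\item[\textup{(c)}] every countable direct sum of modules from $\C$ has
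$\C$-coresolution dimension at most~$k$, condition \textup{(K$'$)} holds,
and $\beta=\omega+k$.
\end{itemize}
Then $\F^A=\Fil_\beta(A\ot_R\F)^\oplus$ and $\C^A$ form a hereditary
complete cotorsion pair in $A\Modl$.
\end{thm}

\begin{proof}
Define $\alpha$ by $\beta=1+\alpha$. For an $A$-module $N$, form the
$\alpha$-chain with $N_0=N$, $N_{i+1}=W(N_i)$, and
$N_\omega=\bigcup_nN_n$. Its layers lie in $T\F$, and $N_\alpha\in\C^A$
by Lemma~\ref{dual-steps}(b,c).

For any morphism $N\to P$ with $P\in T\F$, the pushouts $P\sqcup_NN_i$
form a chain that starts at $P$ and has the same layers. So
$P\sqcup_NN_\alpha\in\Fil_\beta(T\F)$. For $P=0$ we obtain the sequence
$0\to N\to N_\alpha\to N_\alpha/N\to0$ with
$N_\alpha/N\in\Fil_\beta(T\F)$. Given an $A$-module $M$, write $M=P/N$
with $P$ free over~$A$. Then $P\in T\F$, and we obtain the sequence
$0\to N_\alpha\to P\sqcup_NN_\alpha\to M\to0$.

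Lemmas~\ref{dual-steps}(a) and~\ref{eklof}(b) give
$\Ext^1_A(\F^A,\C^A)=0$. The first sequence splits if
$\Ext^1_A(\F^A,N)=0$, and the second splits if $\Ext^1_A(M,\C^A)=0$.
So $(\F^A,\C^A)$ is a complete cotorsion pair. It is hereditary because
$\C^A$ is closed under cokernels of injections.
\end{proof}

\begin{rem}
Theorem~\ref{dual} contains Theorems~3.6, 3.22, and~3.33 of~\cite{P},
which assume $A\ot_R\C\subset\C$, and also their refinements,
Theorems~3.10, 3.31, and~3.35. For cotorsion pairs generated by a set of
modules with suitable finiteness properties, the length $\omega$ was
already obtained without that assumption in \cite[Proposition~3.30]{P},
by the small object argument.
\end{rem}

\section{Illustration: the Role of Condition (K)}\label{illustration}

\begin{ex}
Let $R$ be right coherent, and let $A$ be flat as a left $R$-module. The
flat and the cotorsion $R$-modules form a hereditary complete cotorsion
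pair~\cite{BBE}, and products of flat $R$-modules are flat~\cite{Ch}.
So Theorem~\ref{main}(b) applies with no further assumption. The
$A$-modules right orthogonal to all $R$-flat $A$-modules are exactly the
direct summands of modules $\omega$-cofiltered by modules $\Hom_R(A,C)$,
with $C$ cotorsion.
\end{ex}

\begin{ex}
Condition (K) cannot be omitted from Theorem~\ref{main}(a), and the
length $\omega$ in Theorem~\ref{main}(b) cannot be made finite.

Let $A$ be the Kronecker algebra over a field~$\Bbbk$. An $A$-module is
a pair of vector spaces $(U,V)$ with two linear maps $a,b\colon U\to V$.
Let $R\subset A$ be the subalgebra obtained by omitting~$b$. It has global
dimension~$1$, and an $R$-module is projective exactly when $a$ is
injective. Let $\F$ be the class of projective $R$-modules and
$\C=R\Modl$. Then $A\in\F$ and $\F$ is closed under products, so
Theorem~\ref{main}(b) applies. Coinduction is given by
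\[
 H(U,V)=(U\oplus V,\,V),\qquad a(u,v)=au,\quad b(u,v)=v.
\]

Let $X_n$ be the $A$-module with $U=V=\Bbbk[t]/(t^n)$, \ $a=t$, and $b=1$.
It is an iterated extension of copies of $X_1=H(0,\Bbbk)$, so
$X_n\in\C_A$. A morphism $(f,g)\colon H(U,V)\to X_n$ satisfies
$f(u,v)=g(v)$ and $tf(u,v)=g(au)$. Setting $u=0$ gives $tg=0$, and hence
$tf=0$. Multiplication by $t$ is an endomorphism of~$X_n$. By induction
on~$m$, it follows that $t^m$ annihilates every morphism from a module in
$\Cof_m(H\C)$ to~$X_n$. Therefore $X_n\notin\Cof_m(H\C)^\oplus$ for $n>m$.
\end{ex}

\end{document}
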